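\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
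\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Dsg}{D_{\operatorname{sing}}}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\title[Cluster tilting and enlargements of derived categories]{$d\mathbb{Z}$-cluster tilting subcategories and enlargements of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any essentially small exact category $\cE$ with a $d\bZ$-cluster tilting subcategory $\cM$, we embed $D^b(\cE)$ in a triangulated category having a $d\bZ$-cluster tilting subcategory which contains $\cM$. If $\cE$ has enough projectives and weak cokernels, the embedding has a weak universal property, and Kvamme's $d\bZ$-cluster tilting subcategory of the singularity category is the image of ours under a Verdier localization. For a finite-dimensional algebra and $d\geq 2$, we show that the derived category itself suffices only when the global dimension is at most $d$. We also prove that the Gorenstein projectives in $\cM$ form a $d\bZ$-cluster tilting subcategory of all Gorenstein projectives, without assuming that the algebra is Iwanaga-Gorenstein.
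\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Higher Auslander-Reiten theory, which goes back to Iyama \cite{Iya07}, is concerned with $d$-cluster tilting subcategories. Inside an abelian category such a subcategory is $d$-abelian \cite{Jas16}, and inside a triangulated category it is $(d+2)$-angulated as soon as it is stable under $[d]$ \cite{GKO13}. One would like a passage from the first notion to the second which plays the role of the derived category. This problem is raised in \cite{JK16}. Throughout we assume $d\geq 2$.

Let $\Lambda$ be a finite-dimensional algebra and $\cM$ a $d$-cluster tilting subcategory of $\md\Lambda$. When the global dimension is at most $d$, the objects $M[di]$ with $M\in\cM$ and $i\in \bZ$ additively generate a $d\bZ$-cluster tilting subcategory of $D^b(\md\Lambda)$ \cite[Theorem 1.21]{Iya11}. Jasso and K\"ulshammer \cite{JK16} found an algebra of global dimension $4$ with a $2\bZ$-cluster tilting subcategory which lies in no $2\bZ$-cluster tilting subcategory of the derived category. Kvamme then showed that the obstruction disappears modulo perfect complexes. His main theorem \cite[Theorem 1.2]{Kva21} says that if $\cE$ is an exact category with enough projectives $\cP$ and $\cM$ is $d\bZ$-cluster tilting in $\cE$, then
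\begin{equation}\label{Kvamme subcategory}
\{X\in \Dsg(\cE)\mid X\cong M[di]\text{ for some }M\in\cM\text{ and }i\in\bZ\}
\end{equation}
is $d\bZ$-cluster tilting in $\Dsg(\cE)=D^b(\cE)/K^b(\cP)$. The price is that all objects of finite projective dimension are lost. In the example of \cite{JK16} nothing remains.

We show that nothing has to be lost if one enlarges the derived category instead of dividing it. Projective objects are then not needed either.

\begin{Theorem}\label{main existence}
Let $\cE$ be an essentially small exact category with a $d$-cluster tilting subcategory $\cM$. There is an algebraic triangulated category $\cT$, containing $D^b(\cE)$ as a full triangulated subcategory, and a $d$-cluster tilting subcategory $\cV$ of $\cT$ with $\cV\cap\cE=\cM$. One can choose $\cT$ and $\cV$ so that $\cV$ is $d\bZ$-cluster tilting if and only if $\cM$ is $d\bZ$-cluster tilting.
\end{Theorem}

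In the $d\bZ$ case $\cV$ is thus a $(d+2)$-angulated category in which $\cM$ embeds fully faithfully, with $\Hom_\cV(M,M'[di])=\Ext^{di}_\cE(M,M')$. Exact sequences with $d+2$ terms in $\cM$ become $(d+2)$-angles. The next result lifts Kvamme's theorem to $\cT$, and gives a sense in which $\cV$ is a derived category of $\cM$.

\begin{Theorem}\label{main lift}
Assume in addition that $\cM$ is $d\bZ$-cluster tilting and that $\cE$ has enough projectives and weak cokernels, for instance $\cE=\md\Lambda$. Fix a dg enhancement $\cD$ of $D^b(\cE)$. Then $\cT$, with a dg enhancement containing $\cD$, and a $d\bZ$-cluster tilting subcategory $\cV$ can be chosen so that the following hold:
\begin{enumerate}
\item The inclusion $D^b(\cE)\to\cT$ has a left adjoint $L$.
\item The composite $\cT\xrightarrow{L}D^b(\cE)\to\Dsg(\cE)$ is a Verdier localization, and the essential image of $\cV$ is the subcategory \eqref{Kvamme subcategory}.
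\item If a dg functor from $\cD$ to a pretriangulated dg category sends $\cM$ into a $d\bZ$-cluster tilting subcategory $\cW$, then it extends to a dg functor on the enhancement of $\cT$ which sends $\cV$ into $\cW$.
\end{enumerate}
\end{Theorem}

The hypothesis on weak cokernels cannot be removed from (2), see Example \ref{example weak cokernels}. One might hope to take $\cT=D^b(\cE)$. For finite-dimensional algebras we show that this is possible only in the case already covered by Iyama.

\begin{Theorem}\label{main converse}
Let $\Lambda$ be a finite-dimensional algebra and $\cM$ a $d$-cluster tilting subcategory of $\md\Lambda$. Then $\cM$ is contained in a $d\bZ$-cluster tilting subcategory of $D^b(\md\Lambda)$ if and only if $\Lambda$ has global dimension at most $d$.
\end{Theorem}

This explains the example in \cite{JK16}. For a related restriction on derived categories of gentle algebras, see \cite{HJS21}. Our last result concerns the category $\cG$ of Gorenstein projective objects. It was proved for Iwanaga-Gorenstein algebras in \cite[Corollary 1.3]{Kva21}, and by another method in \cite{AHS19}. We remove that hypothesis.

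\begin{Theorem}\label{main Gorenstein}
Let $\cE$ be a Krull-Schmidt exact category with enough projectives, for instance $\md\Lambda$ for any Artin algebra $\Lambda$. If $\cM$ is $d\bZ$-cluster tilting in $\cE$, then $\cM\cap\cG$ is $d\bZ$-cluster tilting in $\cG$.
\end{Theorem}

Theorems \ref{main existence} and \ref{main lift} come from a general fact, Theorem \ref{completion}: every $d$-rigid subcategory of a small algebraic triangulated category lies in a $d$-cluster tilting subcategory of a larger one. To prove it we adjoin right approximations freely, by gluing on the path category of a graded quiver. Gluing of dg categories is taken from \cite{KL15,Orl16}, the towers of approximations from \cite{IY08}, and the iteration follows the small object argument. Ambient categories have been constructed for $d$-exact categories in \cite{Kva25}, and for the $d$-stable dg categories of \cite{MN26} in \cite{Tom26}. There the given category is itself the cluster tilting subcategory, whereas here it must be enlarged.

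Our construction has two limitations. The extension in Theorem \ref{main lift} (3) involves choices, and we claim no uniqueness for it or for $\cT$. Also, $\cT$ has infinite-dimensional morphism spaces even when $\cE=\md\Lambda$. We do not know whether Theorem \ref{main existence} always admits a Hom-finite solution in that case.

Sections \ref{Section exact}, \ref{Section cluster tilting} and \ref{Section dg} contain the preliminaries. The construction is carried out in Section \ref{Section construction}. In Section \ref{Section derived} we prove Theorems \ref{main existence}, \ref{main lift} and \ref{main converse}, the first two with the shift $[d]$ replaced by any $[n]$ with $n\geq d$. Section \ref{Section Gorenstein} treats Gorenstein projectives, and Section \ref{Section example} gives the counterexample mentioned above.

\section{Exact categories}\label{Section exact}
Categories and functors are linear over a commutative noetherian ring $k$, and $k=\bZ$ is allowed. Subcategories of additive categories are full and closed under isomorphisms. In a triangulated category we write $\Hom^i(X,Y)=\Hom(X,Y[i])$.

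Let $\cE$ be an exact category \cite{Bue10}. We view $\cE$ inside $D^b(\cE)$, so that $\Ext^i_\cE=\Hom^i$. A \emphbf{weak cokernel} of a morphism $f$ is a morphism $g$ with $gf=0$ through which every $h$ with $hf=0$ factors.

Assume that $\cE$ has enough projectives $\cP$. We write $\underline{\cE}$ for the stable category, $\sHom$ for its morphisms, $\Omega$ for the syzygy functor, and $\pi\colon D^b(\cE)\to\Dsg(\cE)$ for the quotient functor. An object $X\in D^b(\cE)$ has a projective resolution $P^\bullet$ which is exact in low degrees. For $m\gg0$ let $\Omega^mX\in\cE$ be the cokernel of $P^{-m-1}\to P^{-m}$. Brutal truncation gives a triangle
\begin{equation}\label{truncation}
P^{>-m}\to X\to (\Omega^mX)[m]\to P^{>-m}[1].
\end{equation}
Hence $\pi X\cong\pi(\Omega^mX)[m]$. Moreover, for $E\in\cE$ the map $\Hom^{j-m}(\Omega^mX,E)\to\Hom^j(X,E)$ is surjective for $j= m$ and bijective for $j>m$.

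By \cite{KV87}, see also \cite[Theorem 3.4]{Kva21}, for $E,E'\in\cE$ we have
\begin{equation}\label{stabilization}
\Hom^i(\pi E,\pi E')\cong\colim_m\sHom(\Omega^{m+i}E,\Omega^mE').
\end{equation}
Recall also that $\sHom(\Omega^iE,E')$ is a quotient of $\Ext^i_\cE(E,E')$ for $i>0$, and that the two agree if $\Ext^i_\cE(E,\cP)=0$. Combining this with \cite[Lemma 2.4]{Kva21}, which goes back to \cite{AB69}, we get the following.

\begin{Lemma}\label{syzygy bijective}
If $\Ext^i_\cE(E,\cP)=0$ for $1\leq i\leq m$, then the map $\sHom(E,E')\to\sHom(\Omega^mE,\Omega^mE')$ is bijective for all $E'\in\cE$. If $\Ext^i_\cE(E,\cP)=0$ for all $i>0$, then $\sHom(E,E')\cong\Hom(\pi E,\pi E')$, and $\Ext^i_\cE(E,E')\cong\Hom^i(\pi E,\pi E')$ for $i>0$.
\end{Lemma}

\section{Cluster tilting subcategories}\label{Section cluster tilting}
An additive subcategory $\cU$ of an exact or triangulated category is $d$\emphbf{-rigid} if $\Hom^i(\cU,\cU)=0$ for $0<i<d$. We put
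\[
{}^\perp\cU=\{X\mid\Hom^i(X,\cU)=0\text{ for }0<i<d\}
\]
and define $\cU^\perp$ dually.

\begin{Definition}
The subcategory $\cU$ is $d$\emphbf{-cluster tilting} if it is functorially finite and $\cU={}^\perp\cU=\cU^\perp$. In the exact case it must also be generating and cogenerating. It is $d\bZ$\emphbf{-cluster tilting} if in addition $\Hom^i(\cU,\cU)=0$ for $i\notin d\bZ$.
\end{Definition}

In the triangulated case the last condition is equivalent to $\cU[d]=\cU$. We write $\cX*\cY$ for the class of objects $E$ in a triangle $X\to E\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$, and we set
\[
\cU^{[a,b]}=\cU[a]*\cU[a+1]*\cdots*\cU[b],
\]
which is zero if $a>b$. If $\cM$ is $d$-cluster tilting in an exact category $\cE$, then by \cite[Proposition 4.4]{Kva21} each $E\in\cE$ occurs in exact sequences
\begin{equation}\label{resolutions}
0\to M_d\to\cdots\to M_1\to E\to0,\qquad 0\to E\to M^1\to\cdots\to M^d\to0
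\end{equation}
with $M_j,M^j\in\cM$. So $E$ lies in both $\cM^{[0,d-1]}$ and $\cM^{[1-d,0]}$ in $D^b(\cE)$.

The next lemma is standard, compare \cite{IY08} and \cite[Proposition 5.3]{Kva21}.

\begin{Lemma}\label{rigid lemma}
Let $\cU$ be $d$-rigid in a triangulated category $\cT$.
\begin{enumerate}
\item For $0\leq a\leq d-2$ and $1\leq b\leq d-1$, both $\cU[a]*\cU^{[0,d-1]}$ and $\cU^{[0,d-1]}*\cU[b]$ are contained in $\cU^{[0,d-1]}$.
\item Let $X_{j-1}\to U^j\to X_j\to X_{j-1}[1]$, for $1\leq j\leq d-1$, be triangles whose first maps are left $\cU$-approximations. Then $X_{d-1}\in{}^\perp\cU$ and $X_0\in X_{d-1}[1-d]*\cU^{[2-d,0]}$. The dual statement also holds.
\item If $Y\to X\to U\to Y[1]$ is a triangle with $Y\in\cU^{[1-d,-1]}$ and $U\in\cU$, then $X\to U$ is a left $\cU$-approximation.
\item If $\cU$ is closed under direct summands and $\cT=\cU^{[0,d-1]}$, then $\cU$ is $d$-cluster tilting.
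\end{enumerate}
\end{Lemma}

\begin{proof}
If $0\leq a-b\leq d-2$, then $\Hom(\cU[b],\cU[a+1])=0$. So $\cU[a]*\cU[b]$ consists of direct sums. It is therefore contained in $\cU[b]*\cU[a]$, and equals $\cU[a]$ if $a=b$. This gives (1). In (2), the long exact sequences show inductively that $\Hom^i(X_j,\cU)=0$ for $1\leq i\leq j$, and the other claim is the associativity of $*$. Part (3) holds since $\Hom(Y,\cU)=0$.

In (4) we also have $\cT=\cU^{[1-d,0]}$, so every $X$ has a triangle as in (3). If $X\in\cU^\perp$, then $Y\to X$ is zero and $X$ is a summand of $U$. The remaining conditions are dual.
\end{proof}

\section{Differential graded categories}\label{Section dg}
We refer to \cite{BK90,Dri04,Kel06} for dg categories, and denote differentials by $\partial$. We call a dg category $\cD$ \emphbf{pretriangulated} if it has a zero object and is closed under shifts and cones, up to isomorphism of dg modules. Then $H^0\cD$ is triangulated. If $q\colon W\to X$ is a cocycle of degree $0$ and $f\colon X\to Y$ is a cocycle such that $fq$ is a coboundary, then $f$ extends to a cocycle $\Cone(q)\to Y$.

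Every small dg category $\cB$ is a full dg subcategory of its pretriangulated hull, whose objects are built from $\cB$ by finitely many shifts and cones. Any dg functor from $\cB$ to a pretriangulated dg category extends to the hull. For an essentially small exact category $\cE$, the dg quotient gives a small pretriangulated dg category $\cD$ with $H^0\cD\simeq D^b(\cE)$. This is what we mean by an enhancement.

We need one finiteness property. Let $Q$ be a graded quiver of any size, and $\cA=kQ$ its path category. By an $\cA$-module we mean a covariant graded functor to graded $k$-modules. It is \emphbf{induced} if it has the form $\bigoplus_v\cA(v,-)\otimes_kH_v$, where $v$ runs over the vertices and the $H_v$ are graded $k$-modules. The following is a variant of the coherence of free algebras \cite{CLL73}.

\begin{Lemma}\label{coherence}
A finitely generated submodule of an induced module is finitely presented. Consequently, finitely presented $\cA$-modules are closed under kernels, cokernels and extensions, and a morphism from a finitely generated module to an induced module has finitely generated kernel.
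\end{Lemma}

\begin{proof}
The generators of the submodule $N$ involve only a finite subquiver $Q'$ and finitely generated submodules of finitely many $H_v$. As $kQ$ is free as a right $kQ'$-module, $N$ is obtained by extension of scalars from the $kQ'$-submodule with the same generators. We may thus assume that $Q$ is finite and the $H_v$ are finitely generated.

Let $N_m$ consist of the elements of $N$ involving only paths of length at most $m$. It is finitely generated over $k$. Choose $m\geq1$ such that $N_m$ generates $N$, and consider the surjection $\bigoplus_v\cA(v,-)\otimes_kN_m(v)\to N$, whose source is finitely presented. It suffices to show that the kernel is generated by the elements $\alpha\otimes x-1\otimes\alpha x$, with $\alpha$ an arrow and $x\in N_{m-1}$.

Let $\sum_ww\otimes x_w$ be a nonzero element of the kernel, and let $l$ be the greatest length of a path $w$ with $x_w\neq0$. Then $l>0$. Comparing the terms of length $l+m$ in $\sum_wwx_w=0$ shows that $x_w\in N_{m-1}$ whenever $w$ has length $l$. Writing such a $w$ as $w'\alpha$, we may replace $w\otimes x_w$ by $w'\otimes\alpha x_w$. This lowers $l$, and the claim follows by induction. The consequences are formal, since free modules are induced.
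\end{proof}

\section{Enlarging rigid subcategories}\label{Section construction}
Fix an integer $n$ with $n=0$ or $n\geq d$. The main cases are $n=0$ and $n=d$. Put
\[
J=\{1,\dots,d-1\}+n\bZ,
\]
and note that $J\cap n\bZ=\emptyset$. The letter $g$ always denotes an element of $n\bZ$. Unless we speak of cocycles, morphisms and triangles in a dg category are taken in its homotopy category.

\begin{Definition}
A \emphbf{pair} $(\cD,\cU)$ is a small pretriangulated dg category $\cD$ with a $d$-rigid subcategory $\cU$ of $H^0\cD$ satisfying $\cU[n]=\cU$. It is \emphbf{complete} if $\cU$ is $d$-cluster tilting. A morphism $(\cD,\cU)\to(\cD',\cU')$ is a dg functor sending $\cU$ into $\cU'$, and it is an \emphbf{enlargement} if it is the inclusion of a full dg subcategory. An enlargement is \emphbf{versal} if
\begin{enumerate}
\item[(V1)] the inclusion $H^0\cD\to H^0\cD'$ has a left adjoint;
\item[(V2)] every morphism from $(\cD,\cU)$ to a complete pair extends to a morphism from $(\cD',\cU')$.
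\end{enumerate}
\end{Definition}

Composites of versal enlargements are versal. In any pair $\Hom^i(\cU,\cU)=0$ for $i\in J$. The aim of this section is the following result.

\begin{Theorem}\label{completion}
Every pair $(\cD,\cU)$ has a complete enlargement. If $\cU$ is covariantly finite in $H^0\cD$, then the enlargement can be chosen versal.
\end{Theorem}

We begin with the basic step. Let $(\cD,\cU)$ be a pair and $\cC$ a set of objects of ${}^\perp\cU$. Form the graded quiver with a vertex $K_C$ for each $C\in\cC$, and an arrow $a_\phi\colon K_B\to K_C$ of degree $g$ for each cocycle $\phi\in\cD(B,C)^g$, where $B,C\in\cC$ and $g\in n\bZ$. Its path category $\cA$ is a dg category with zero differential, concentrated in degrees $n\bZ$. There is a dg functor $\epsilon\colon\cA\to\cD$ with $\epsilon(K_C)=C$ and $\epsilon(a_\phi)=\phi$.

Let $u$ run over all cocycles $u\colon U_u\to C_u$ of degree $0$ with $U_u\in\cU$ and $C_u\in\cC$. Define a dg category $\cB$ which contains $\cD$ and $\cA$ as disjoint full dg subcategories, has no other objects, and for $X\in\cD$ satisfies $\cB(K_C,X)=0$ and
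\[
\cB(X,K_C)=\delta_C\cD(X,C)\oplus\bigoplus_u\cA(K_{C_u},K_C)\otimes_kks_u\otimes_k\cD(X,U_u).
\]
Here $\delta_C\colon C\to K_C$ and $s_u\colon U_u\to K_{C_u}$ are symbols of degrees $0$ and $-1$. Composition and differential are determined by the Leibniz rule and
\begin{equation}\label{relations}
a\delta_B=\delta_C\epsilon(a)\quad\text{for }a\in\cA(K_B,K_C),\qquad\partial\delta_C=0,\qquad\partial s_u=\delta_{C_u}u.
\end{equation}
In other words, we glue $\cD$ and $\cA$ along the cone of the morphism of dg bimodules $a\otimes f\mapsto\epsilon(a)uf$.

Let $\cD'$ be the pretriangulated hull of $\cB$. Put $C'=K_C[-1]$ and $Z_C=\Cone(\delta_C)[-1]$, so that there are triangles
\begin{equation}\label{basic triangle}
C'\to Z_C\xrightarrow{p_C}C\xrightarrow{\delta_C}C'[1].
\end{equation}
By \eqref{relations} the $\delta_C$ form a natural transformation, so $K_C\mapsto Z_C$ is a dg functor $\cA\to\cD'$. Finally, let $\cU'$ consist of the finite direct sums of objects of $\cU$ and objects $Z_C[g]$.

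\begin{Lemma}\label{one step}
For $B,C\in\cC$ the following hold:
\begin{enumerate}
\item For $X\in\cD$, the morphism $p_C$ induces $\Hom^*(C,X)\cong\Hom^*(Z_C,X)$, and every morphism $X\to Z_C[g]$ factors through an object of $\cU$.
\item $(\cD',\cU')$ is a pair, $C'\in{}^\perp\cU'$, and $\Hom^i(B',C')=0$ for $i\in J$.
\item $p_C$ is a right $\cU'$-approximation.
\item The enlargement $(\cD',\cU')$ is versal. In \textup{(V2)}, with target $(\cS,\cW)$, one can arrange that each $p_C$ is sent to a right $\cW$-approximation.
\item If $\cU$ is covariantly finite in $H^0\cD$, then so is $\cU'$ in $H^0\cD'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since there are no morphisms from $K_C$ to $\cD$, the triangle \eqref{basic triangle} gives the first claim of (1), as well as
\begin{equation}\label{from new}
\Hom^*(B',Z_C)\cong\Hom^*(B',C')\cong\cA(K_B,K_C).
\end{equation}
For $X\in\cD$, composition with $\delta_C$ is an injection $\cD(X,C)\to\cB(X,K_C)$. So $\cD'(X,Z_C)$ is naturally quasi-isomorphic to its cokernel shifted by $-1$. As the morphism spaces of $\cA$ are free over $k$ with zero differential, we obtain
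\begin{equation}\label{to new}
\Hom^*(X,Z_C)\cong\bigoplus_u\cA(K_{C_u},K_C)\otimes_k\Hom^*(X,U_u),
\end{equation}
naturally in $X$ and $K_C$. By naturality in $X$, a class $a\otimes f$ of degree $g$ factors through $U_u[g-|a|]\in\cU$. This proves (1).

(2) Let $i\in J$ and $U\in\cU$. We have $\Hom^i(Z_C,U)=\Hom^i(C,U)=0$. Since $J+n\bZ=J$, formula \eqref{to new} gives $\Hom^i(U,Z_C)=0$ and $\Hom^i(B,Z_C)=0$. The groups in \eqref{from new} vanish in degree $i$, because $i\notin n\bZ$. The triangle \eqref{basic triangle} for $B$ now gives $\Hom^i(Z_B,Z_C)=0$. Together with $\Hom^*(C',U)=0$, this proves all the claims.

(3) We must show that $\delta_C$ annihilates every morphism from $\cU'$ to $C$. A morphism from $\cU$ is represented by some $u$, and $\delta_Cu=\partial s_u$. By (1), a morphism $Z_B[-g]\to C$ is represented by $\phi p_B$ for a cocycle $\phi$ of degree $g$. Then $\delta_C\phi p_B=a_\phi\delta_Bp_B$ is a coboundary.

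(4) Let $\cK$ be the triangulated subcategory generated by the $K_C$. Since $\Hom(\cK,H^0\cD)=0$, the class $\cK*H^0\cD$ is a triangulated subcategory, hence all of $H^0\cD'$. So every $X\in \cD'$ lies in a triangle
\begin{equation}\label{decomposition}
Y\to X\to LX\to Y[1],\qquad Y\in\cK,\quad LX\in\cD,
\end{equation}
and $L$ is the required left adjoint.

Let $F\colon(\cD,\cU)\to(\cS,\cW)$ be a morphism to a complete pair. Choose cocycles $q_C\colon W_C\to FC$ representing right $\cW$-approximations. Put $F(K_C)=\Cone(q_C)$, and let $F(\delta_C)\colon FC\to\Cone(q_C)$ be the canonical map. It annihilates, in cohomology, every morphism from $\cW$ to $FC$. As $\cW[n]=\cW$, the cocycle $F(\delta_C)F(\phi)q_B$ is a coboundary for every arrow $a_\phi\colon K_B\to K_C$. So there is a cocycle $F(a_\phi)$ with
\[
F(a_\phi)F(\delta_B)=F(\delta_C)F(\phi).
\]
Likewise, since $FU_u\in\cW$, there is $F(s_u)$ with $\partial F(s_u)=F(\delta_{C_u})F(u)$. These choices respect \eqref{relations}, so they define a dg functor on $\cB$, which extends to $\cD'$. The image of \eqref{basic triangle} shows that $F(p_C)$ is isomorphic to $q_C$. In particular $F(\cU')\subset\cW$.

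(5) For $X\in\cD'$ consider the $\cA$-module
\[
h_X\colon K_C\mapsto\bigoplus_{g\in n\bZ}\Hom^g(X,Z_C).
\]
The functor $X\mapsto h_X$ is cohomological. By \eqref{to new}, $h_X$ is induced for $X\in\cD$. By \eqref{from new}, it is zero or a shifted representable module when $X$ is a shift of some $K_B$. Hence, by Lemma \ref{coherence}, $h_Y$ is finitely presented for all $Y\in\cK$.

Now let $X$ be arbitrary. The triangle \eqref{decomposition} gives an exact sequence
\[
h_{LX}\to h_X\to h_Y\to h_{LX[-1]}.
\]
By Lemma \ref{coherence} the cokernel of the first map is finitely generated. Lift its generators to a morphism $x\colon X\to Z$, with $Z$ a finite direct sum of objects $Z_C[g]$. Every morphism from $X$ to $\cU'$ is then the sum of one factoring through $x$ and one factoring through $X\to LX$. By (1), the latter factors through $X\to LX\to U$, where $LX\to U$ is a left $\cU$-approximation. So $X\to Z\oplus U$ is a left $\cU'$-approximation.
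\end{proof}

After $d-1$ such steps every object of $\cD$ has a resolution of the right length. We must also keep covariant finiteness, in order to repeat the process. It is for this reason that we treat all objects of ${}^\perp\cU$ at once.

\begin{Proposition}\label{one round}
Let $(\cD,\cU)$ be a pair with $\cU$ covariantly finite. There is a versal enlargement $(\cD^+,\cU^+)$ such that $\cU^+$ is covariantly finite and every object of $\cD$ lies in $(\cU^+)^{[0,d-1]}$.
\end{Proposition}

\begin{proof}
Put $(\cD_0,\cU_0)=(\cD,\cU)$, and $C_0=C$ for $C\in{}^\perp\cU$. For $1\leq j\leq d-1$, apply the construction above to $(\cD_{j-1},\cU_{j-1})$ and the set $\{C_{j-1}\mid C\in{}^\perp\cU\}$. Call the result $(\cD_j,\cU_j)$, and put $C_j=(C_{j-1})'$. This is possible by Lemma \ref{one step} (2). We obtain triangles
\begin{equation}\label{tower}
C_j\to Z_{C_{j-1}}\to C_{j-1}\to C_j[1].
\end{equation}
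Let $\cD^+=\cD_{d-1}$ and $\cY=\cU_{d-1}$. Let $\cU^+$ consist of the finite direct sums of objects of $\cY$ and objects $C_{d-1}[g]$.

\emph{Rigidity.} We claim that $\Hom^i(\cU_j,C_j)=0$ for $1\leq i\leq j$. For $V\in\cU_j$ there is an exact sequence
\[
\Hom^{i-1}(V,Z_{C_{j-1}})\to\Hom^{i-1}(V,C_{j-1})\to\Hom^i(V,C_j)\to0.
\]
If $i=1$, the first map is onto by Lemma \ref{one step} (3). If $2\leq i\leq j$, the second term vanishes. Indeed, for $V\in\cU_{j-1}$ this is the induction hypothesis. For $V=Z_{B_{j-1}}[g]$ the term is $\Hom^{i-1-g}(B_{j-1},C_{j-1})$, which is zero by Lemma \ref{one step} (2) for step $j-1\geq 1$. The claim for $j=d-1$, together with Lemma \ref{one step} (2) for the last step, shows that $\cU^+$ is $d$-rigid.

\emph{Resolutions.} By \eqref{tower} we have ${}^\perp\cU\subset(\cU^+)^{[0,d-1]}$. By Lemma \ref{rigid lemma} (2), applied to $X[1-d]$, any $X\in\cD$ lies in $C*\cU^{[1,d-1]}$ for some $C\in{}^\perp\cU$. Hence $X\in(\cU^+)^{[0,d-1]}$ by Lemma \ref{rigid lemma} (1).

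\emph{Versality.} Condition (V1) holds by composition. Given a morphism $F$ to a complete pair $(\cS,\cW)$, extend it step by step as in Lemma \ref{one step} (4). Then $F$ turns \eqref{tower} into a tower of $d-1$ right $\cW$-approximations. So $F(C_{d-1})\in\cW^\perp=\cW$ by the dual of Lemma \ref{rigid lemma} (2), and $F(\cU^+)\subset\cW$.

\emph{Covariant finiteness.} Let $\eta_C\colon C\to C_{d-1}[d-1]$ be the composite of the connecting morphisms in \eqref{tower}. Its cone lies in $\cY^{[1,d-1]}$. Applying \eqref{relations} at each step, we find for every $\phi\colon B\to C[g]$ with $B,C\in{}^\perp\cU$ a morphism $\psi\colon B_{d-1}\to C_{d-1}[g]$ such that
\begin{equation}\label{naturality}
\eta_C[g]\circ\phi=\psi[d-1]\circ\eta_B.
\end{equation}

Let $X\in\cD^+$. By Lemma \ref{one step} (5), $\cY$ is covariantly finite. So Lemma \ref{rigid lemma} (2) gives a triangle
\[
T[1-d]\xrightarrow{\theta}X\to R\to T[2-d],\qquad T\in{}^\perp\cY,\quad R\in\cY^{[2-d,0]}.
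\]
Let $\lambda\colon T\to B$ be the unit of the adjunction for $H^0\cD\subset H^0\cD^+$. Then $B\in{}^\perp\cU$. Since $\Hom(R[-1],\cU^+)=0$, there is $x\colon X\to B_{d-1}$ with $x\theta=(\eta_B\lambda)[1-d]$.

Consider any $f\colon X\to C_{d-1}[g]$. As $\Hom(T,\cY^{[1,d-1]})=0$, the morphism $(f\theta)[d-1]$ factors through $\eta_C[g]$. So it equals $\eta_C[g]\circ\phi\circ\lambda$ for some $\phi\colon B\to C[g]$. With $\psi$ as in \eqref{naturality} we get $f\theta=\psi x\theta$, and hence $f-\psi x$ factors through $R$. Now $R\in\cY^{[2-d,-1]}*\cY$ and $\Hom(\cY^{[2-d,-1]},\cU^+)=0$, so $f-\psi x$ factors through an object of $\cY$. Thus $x$ and a left $\cY$-approximation of $X$ together form a left $\cU^+$-approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
Assume first that $\cU$ is covariantly finite. Iterating Proposition \ref{one round} gives a chain of versal enlargements $(\cD^m,\cU^m)$, $m\geq0$, starting with $(\cD,\cU)$. Let $\cD^\infty$ be the union, and let $\cV$ consist of all direct summands of objects of the $\cU^m$. Then $\cV$ is $d$-rigid, $\cV[n]=\cV$, and $H^0\cD^\infty=\cV^{[0,d-1]}$. So the pair is complete by Lemma \ref{rigid lemma} (4). The reflection of an object in $H^0\cD$ can be computed in any $\cD^m$ containing that object, which gives (V1). For (V2) we extend along the chain, and use that cluster tilting subcategories are closed under summands.

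It remains to enlarge an arbitrary pair to one which is covariantly finite. Embed $\cD$, by $X\mapsto\cD(X,-)$, in the opposite of the dg category of semi-free dg $\cD^{\mathrm{op}}$-modules. The homotopy category of the latter has products, and $\Hom(\prod_jX_j,Y)=\bigoplus_j\Hom(X_j,Y)$ for $Y\in\cD$. Hence the products of objects of $\cU$ form a $d$-rigid subcategory $\widehat\cU$, which is stable under $[n]$. Every object $X$ has a left $\widehat\cU$-approximation, namely the product of all morphisms from $X$ to objects of $\cU$. Closing $\cD$ under shifts, cones and these approximations gives a small pretriangulated dg category, whose intersection with $\widehat\cU$ is as required.
\end{proof}

\section{Derived and singularity categories}\label{Section derived}
Let $\cE$ be an exact category with a $d$-cluster tilting subcategory $\cM$. With $n$ and $J$ as in Section \ref{Section construction}, we assume that
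\begin{equation}\label{n-stable}
\Ext^i_\cE(\cM,\cM)=0\quad\text{for all positive }i\in J.
\end{equation}
For $n=0$ this is no condition, and for $n=d$ it says that $\cM$ is $d\bZ$-cluster tilting. If $\cE$ has enough projectives, it is equivalent to $\Omega^n\underline\cM\subset\underline\cM$. Let $\cU\subset D^b(\cE)$ consist of the finite direct sums of objects $M[g]$ with $M\in\cM$ and $g\in n\bZ$. It is $d$-rigid by \eqref{n-stable}.

\begin{Lemma}\label{covariantly finite}
If $\cE$ has enough projectives and weak cokernels, then $\cU$ is covariantly finite in $D^b(\cE)$.
\end{Lemma}

\begin{proof}
Let $P^\bullet$ be a projective resolution of $X$. A morphism $X\to M[g]$ is represented by a morphism $P^{-g}\to M$ vanishing on $P^{-g-1}$. Composing a weak cokernel of $P^{-g-1}\to P^{-g}$ with a left $\cM$-approximation therefore gives a left $\cM[g]$-approximation of $X$. This settles the case $n=0$.

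Let $n>0$, and choose a large $m\in n\bZ$. There are no nonzero morphisms $X\to M[g]$ for $g\ll0$. For $g\geq m$ they all factor through the morphism $X\to(\Omega^mX)[m]$ of \eqref{truncation}, whose target has a left $\cU$-approximation by \eqref{resolutions} and Lemma \ref{rigid lemma} (3). The finitely many other values of $g$ were treated above.
\end{proof}

The next proposition does not need weak cokernels. For $n=d$ its second part is Kvamme's theorem, and the argument for general $n$ is the same as his.

\begin{Proposition}\label{singularity}
Assume that $\cE$ has enough projectives and that $n>0$. Let $\cW\subset\Dsg(\cE)$ consist of the objects isomorphic to $\pi M[g]$ with $M\in\cM$ and $g\in n\bZ$. Then $\cW$ is the essential image of ${}^\perp\cU$, and it is $d$-cluster tilting.
\end{Proposition}

\begin{proof}
Let $X\in{}^\perp\cU$, and take a large $m\in n\bZ$. By \eqref{truncation}, $\Ext^i_\cE(\Omega^mX,M)\cong\Hom^{m+i}(X,M)=0$ for $M\in\cM$ and $0<i<d$. So $\Omega^mX\in\cM$ and $\pi X\in\cW$. Since $\cU\subset{}^\perp\cU$, the first claim follows, and $\cW$ is additive.

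In \eqref{stabilization} we may restrict to $m\in n\bZ$. For $E,E'\in\cM$ and $0<i<d$ the terms are then quotients of $\Ext^i_\cE(\Omega^mE,\Omega^mE')=0$. As any two objects of $\cW$ can be written with the same $g$, this shows that $\cW$ is $d$-rigid. Every object of $\Dsg(\cE)$ has the form $\pi E[g]$ with $E\in\cE$, so it lies in $\cW^{[0,d-1]}$ by \eqref{resolutions}. If $\pi E$ is a summand of $\pi M$ with $M\in\cM$, then $\Omega^mE$ is a summand of $\Omega^mM$ in $\underline\cE$ for large $m\in n\bZ$, whence $\Omega^mE\in\cM$. So $\cW$ is closed under summands, and Lemma \ref{rigid lemma} (4) applies.
\end{proof}

\begin{Theorem}\label{general main}
Assume that $\cE$ is essentially small and that \eqref{n-stable} holds, and let $\cD$ be an enhancement of $D^b(\cE)$. Then $(\cD,\cU)$ has a complete enlargement $(\cD^\infty,\cV)$, and $\cV\cap\cE=\cM$.

If $\cE$ has enough projectives and weak cokernels, the enlargement can be chosen versal. Let then $L$ be the left adjoint in \textup{(V1)}, and suppose $n>0$. The functor $\pi L\colon H^0\cD^\infty\to\Dsg(\cE)$ is a Verdier localization, and the essential image of $\cV$ is the subcategory $\cW$ of Proposition \ref{singularity}.
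\end{Theorem}

\begin{proof}
The enlargements exist by Theorem \ref{completion} and Lemma \ref{covariantly finite}. An object $E\in\cV\cap\cE$ satisfies $\Ext^i_\cE(E,\cM)=0$ for $0<i<d$, so it belongs to $\cM$.

The triangle functor $L$ has a fully faithful right adjoint, so it is a Verdier localization, and therefore so is $\pi L$. For $V\in\cV$ and $U\in\cU$ we have $\Hom^i(LV,U)\cong\Hom^i(V,U)=0$ when $0<i<d$. Thus $\cU\subset L\cV\subset{}^\perp\cU$ up to isomorphism, and Proposition \ref{singularity} identifies the image.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main existence} and \ref{main lift}]
Apply Theorem \ref{general main} with $n=d$ if $\cM$ is $d\bZ$-cluster tilting and with $n=0$ otherwise, and put $\cT=H^0\cD^\infty$. Conversely, if $\cV$ is $d\bZ$-cluster tilting then so is $\cM$, since $D^b(\cE)$ is a full subcategory of $\cT$.
\end{proof}

We now show that the enlargement is necessary.

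\begin{proof}[Proof of Theorem \ref{main converse}]
The ``if'' part is \cite[Theorem 1.21]{Iya11}. Conversely, suppose that $\cM$ lies in a $d\bZ$-cluster tilting subcategory $\cV$ of $D^b(\md\Lambda)$. Then $\cM$ is $d\bZ$-cluster tilting. Let $D$ be the duality over the ground field and $\nu=D\Hom_\Lambda(-,\Lambda)$. Fix $M\in\cM$ with minimal projective resolution $P_\bullet$, and let $X_m$ be the complex $P_m\to\cdots\to P_0$. We first show that
\begin{equation}\label{Nakayama}
\Ext^1_\Lambda(\nu M,\cM)=0.
\end{equation}

By Lemma \ref{rigid lemma} (2) there is a triangle $Y\to\nu X_1\to V\to Y[1]$ with $V\in\cV$ and $Y\in\cV^{[1-d,-1]}$. Since $\cV$ is $d\bZ$-cluster tilting, $\Hom(M,Y)=0$. As $X_m$ is perfect and $Y$ is bounded, for $m\gg0$ we get
\[
\Hom(Y,\nu X_m)\cong D\Hom(X_m,Y)\cong D\Hom(M,Y)=0.
\]
Hence the inclusion $\nu X_1\to\nu X_m$ factors through $V$. So does the canonical morphism $c\colon\nu X_1\to H^0(\nu X_1)=\nu M$, since it factors through $\nu X_m$.

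Let $\xi\colon\nu M\to N[1]$ with $N\in\cM$. Then $\xi c=0$, because $\Hom^1(V,N)=0$. So $\xi$ factors through the cone of $c$. This cone is a module placed in degree $-2$, and it has no nonzero morphism to $N[1]$. This proves \eqref{Nakayama}.

Since $\Ext^i_\Lambda(M,\Lambda)=0$ for $0<i<d$, there are exact sequences
\[
0\to\tau_dM\to\nu P_d\to\cdots\to\nu P_1\to K\to0,\qquad0\to K\to\nu P_0\to\nu M\to0.
\]
Here $\tau_d$ is the $d$-Auslander-Reiten translation. By \cite[Theorem 2.3]{Iya07} it preserves $\cM$, and every indecomposable non-injective object of $\cM$ is in its image. For $N\in\cM$ and $0<i<d$ we have $\Ext^i_\Lambda(N,K)\cong\Ext^{d+i}_\Lambda(N,\tau_dM)=0$, so $K\in\cM$. By \eqref{Nakayama} the second sequence splits. Thus $K$ is injective, and $\tau_dM$ has injective dimension at most $d$. It follows that every object of $\cM$ has injective dimension at most $d$. By the first sequence in \eqref{resolutions}, so does every module.
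\end{proof}

\section{Gorenstein projectives}\label{Section Gorenstein}
In this section $\cE$ is a Krull-Schmidt exact category with enough projectives $\cP$, and $\cM$ is $d\bZ$-cluster tilting in $\cE$. An object is \emphbf{Gorenstein projective} if it is a cycle object of an exact complex of projectives all of whose cycle objects $Z$ satisfy $\Ext^i_\cE(Z,\cP)=0$ for $i>0$. These objects form a Frobenius category $\cG$ with projectives $\cP$, and $\underline\cG\to\Dsg(\cE)$ is a fully faithful triangle functor, see \cite[Section 7]{Kva21}. By Kvamme's theorem $\pi\cM$ is $d$-rigid.

Since $\underline\cE$ is Krull-Schmidt, each $G\in\cG$ has a left $\underline\cM$-approximation
\[
\mu_G\colon G\to M_G
\]
in $\underline\cE$ which is minimal, meaning that any endomorphism $e$ with $e\mu_G=\mu_G$ is invertible. It is unique up to isomorphism. The main point is that $M_G$ is again Gorenstein projective.

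\begin{Lemma}\label{Ext d vanishes}
For $G\in\cG$ we have $\Ext^i_\cE(M_G,\cP)=0$ for $1\leq i\leq d$.
\end{Lemma}

\begin{proof}
As $\cP\subset\cM$, only $i=d$ needs an argument. Represent $\xi\in\Ext^d_\cE(M_G,P)$, where $P\in\cP$, by an exact sequence
\[
0\to P\to E\to P_{d-2}\to\cdots\to P_0\to M_G\to0
\]
with the $P_j$ projective. Let $Y$ be the complex $E\to P_{d-2}\to\cdots\to P_0$, with $P_0$ in degree $0$. The morphism $y\colon Y\to M_G$ satisfies $\xi y=0$, and $\pi y$ is invertible.

We have $Y\in\cP^{[0,d-2]}*E[d-1]$, and $E[d-1]\in\cM^{[0,d-1]}$ by \eqref{resolutions}. By Lemma \ref{rigid lemma} (1) there is thus a triangle $M\xrightarrow{x}Y\to Y'\to M[1]$ with $M\in\cM$ and $Y'\in\cM^{[1,d-1]}$. Put $f=yx\colon M\to M_G$, so that $\xi f=0$. Since $\Hom(\pi M_G,\pi Y')=0$, the morphism $\pi f$ is a split epimorphism.

By Lemma \ref{syzygy bijective}, applied to $G$, it follows that $\mu_G=fh$ in $\underline\cE$ for some $h\colon G\to M$. Write $h=h'\mu_G$. By minimality $fh'$ is invertible in $\underline\cE$. As $\Ext^d_\cE(-,P)$ is a functor on $\underline\cE$ and $\xi fh'=0$, we get $\xi=0$.
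\end{proof}

\begin{Lemma}\label{approximation is GP}
For $G\in\cG$ we have $M_{\Omega^dG}\cong\Omega^dM_G$ in $\underline\cE$, and $M_G\in\cG$.
\end{Lemma}

\begin{proof}
Take an exact sequence $0\to G\to M^1\to\cdots\to M^d\to0$ as in \eqref{resolutions}. For suitable choices of syzygies, the horseshoe lemma gives an exact sequence
\[
0\to\Omega^dG\to\Omega^dM^1\to\cdots\to\Omega^dM^d\to0,
\]
and the $\Omega^dM^j$ lie in $\cM$. Its first map is a left $\cM$-approximation by Lemma \ref{rigid lemma} (3). In $\underline\cE$ this map factors through $\Omega^d\mu_G$, so $\Omega^d\mu_G$ is a left $\underline\cM$-approximation too. By Lemmas \ref{syzygy bijective} and \ref{Ext d vanishes}, $\Omega^d$ is bijective on $\sHom(M_G,M_G)$ and on $\sHom(G,M_G)$. Hence $\Omega^d\mu_G$ is minimal, which proves the first claim.

Applying Lemma \ref{Ext d vanishes} to all $\Omega^{dj}G$ now gives $\Ext^i_\cE(M_G,\cP)=0$ for every $i>0$. Let $\cX$ be the class of objects stably isomorphic to some $\Omega^jM_G$ with $j\geq0$ and $G\in\cG$. Then $\Ext^i_\cE(\cX,\cP)=0$ for $i>0$. Since $\Omega^d$ is an autoequivalence of $\underline\cG$, the first claim shows that each $X\in\cX$ is stably isomorphic to $\Omega X'$ for some $X'\in\cX$. So there is an exact sequence $0\to X\oplus Q\to P\to X'\to0$ with $P,Q\in\cP$.

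The cokernel of the admissible monomorphism $X\to P$ is an extension of $X'$ by $Q$. This extension splits, so the cokernel lies in $\cX$. Repeating this, and splicing with a projective resolution of $X$, we get an exact complex of projectives with all cycle objects in $\cX$. Hence $\cX\subset\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main Gorenstein}]
Let $\cN$ be the image of $\cM\cap\cG$ in $\underline\cG$. It is $d$-rigid, and closed under summands and under $[-d]$. Given $G_0\in\cG$, Lemma \ref{approximation is GP} allows us to form triangles
\[
G_{j-1}\xrightarrow{\mu_{G_{j-1}}}M_{G_{j-1}}\to G_j\to G_{j-1}[1],\qquad1\leq j\leq d-1,
\]
in $\underline\cG$. By Lemma \ref{syzygy bijective} their first maps become left $\pi\cM$-approximations in $\Dsg(\cE)$. So Lemmas \ref{syzygy bijective} and \ref{rigid lemma} (2) give
\[
\Ext^i_\cE(G_{d-1},M)\cong\Hom^i(\pi G_{d-1},\pi M)=0
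\]
for $M\in\cM$ and $0<i<d$. Thus $G_{d-1}\in\cM$ and $G_0\in\cN^{[1-d,0]}$.

By Lemma \ref{rigid lemma} (4), $\cN$ is $d$-cluster tilting, and hence $d\bZ$-cluster tilting, in $\underline\cG$. For a Frobenius category this is equivalent to the corresponding statement before passing to the stable category \cite[Theorem 6.1]{Kva21}.
\end{proof}

\section{An example}\label{Section example}
We end by showing that, without weak cokernels, no choice of $\cT$ admits a functor to the singularity category as in Theorem \ref{main lift}.

\begin{Example}\label{example weak cokernels}
Let $\Pi$ be the path algebra over a field of the quiver $1\rightleftarrows2$, modulo the paths of length two. Its indecomposable modules are the simples $S_1,S_2$ and their projective covers $P_1,P_2$. There is an exact sequence
\[
0\to S_1\to P_2\to P_1\to S_1\to0,
\]
and $\add(\Pi\oplus S_1)$ is $2\bZ$-cluster tilting.

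Let $\cE$ be the category of sequences $(E_j)_{j\geq0}$ in $\md\Pi$ with $E_j$ projective for almost all $j$, with the componentwise exact structure. It is Frobenius, and $\Dsg(\cE)\simeq\underline\cE$ is the direct sum of countably many copies of $\underline{\md}\,\Pi$. The sequences with all terms in $\add(\Pi\oplus S_1)$ form a $2\bZ$-cluster tilting subcategory $\cM$.

Let $\cT$ be any triangulated category containing $D^b(\cE)$ as a full triangulated subcategory, with a $2\bZ$-cluster tilting subcategory $\cV\supset\cM$. Let $C$ be the complex which is $P_2\to P_1$, in degrees $-1$ and $0$, at every place $j$. Choose a left $\cV$-approximation $C\to V$. Write $C^j$ for the summand of $C$ at the place $j$, and $S^j\in\cM$ for the module $S_1$ at that place. There is a triangle
\[
S^j[1]\to C^j\xrightarrow{\beta}S^j\to S^j[2].
\]

The restriction $v\colon C^j\to V$ is a left $\cV$-approximation, so $\beta=\beta'v$ for some $\beta'$. Since $\Hom(S^j[1],V)=0$, we also have $v=v'\beta$ for some $v'$. Then $(1-\beta'v')\beta=0$, so $1-\beta'v'$ factors through a morphism $S^j[2]\to S^j$, and is therefore zero. Thus every $S^j$ is a direct summand of $V$.

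No object of $\Dsg(\cE)$ has all the $\pi S^j$ as summands. Hence $\pi$ does not extend to an additive functor $\cT\to\Dsg(\cE)$.
\end{Example}

\begin{thebibliography}{GKO13}

\bibitem[AHS19]{AHS19} J. Asadollahi, R. Hafezi and S. Sadeghi, \emph{$n\mathbb Z$-Gorenstein cluster tilting subcategories}, arXiv:1907.12381.

\bibitem[AB69]{AB69} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem[BK90]{BK90} A. I. Bondal and M. M. Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. 181 (1990), 669--683.

\bibitem[B\"uh10]{Bue10} T. B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

\bibitem[CLL73]{CLL73} K. G. Choo, K. Y. Lam and E. Luft, \emph{On free product of rings and the coherence property}, Lecture Notes in Math. 342, Springer, 1973, 135--143.

\bibitem[Dri04]{Dri04} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

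\bibitem[GKO13]{GKO13} C. Geiss, B. Keller and S. Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. 675 (2013), 101--120.

\bibitem[HJS21]{HJS21} J. Haugland, K. M. Jacobsen and S. Schroll, \emph{The role of gentle algebras in higher homological algebra}, arXiv:2107.01045.

\bibitem[Iya07]{Iya07} O. Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.

\bibitem[Iya11]{Iya11} O. Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011), 1--61.

\bibitem[IY08]{IY08} O. Iyama and Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008), 117--168.

\bibitem[Jas16]{Jas16} G. Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016), 703--759.

\bibitem[JK16]{JK16} G. Jasso and J. K\"ulshammer, \emph{The naive approach for constructing the derived category of a $d$-abelian category fails}, arXiv:1604.03473.

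\bibitem[Kel06]{Kel06} B. Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 151--190.

\bibitem[KV87]{KV87} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 225--228.

\bibitem[KL15]{KL15} A. Kuznetsov and V. A. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. 2015, 4536--4625.

\bibitem[Kva21]{Kva21} S. Kvamme, \emph{$d\mathbb Z$-cluster tilting subcategories of singularity categories}, Math. Z. 297 (2021), 803--825; arXiv:1808.03511.

\bibitem[Kva25]{Kva25} S. Kvamme, \emph{Higher extension closure and $d$-exact categories}, arXiv:2502.21064.

\bibitem[MN26]{MN26} N. Mochizuki and H. Nakaoka, \emph{Higher exact dg-categories}, arXiv:2604.05493.

\bibitem[Orl16]{Orl16} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.

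\bibitem[Tom26]{Tom26} R. Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\end{thebibliography}

\end{document}
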